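# A short proof of the $L(\log L)^{d-2}$ bounds for saddle connections avoiding a slit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aulicino, Masur, Pan and Su proved that the number of saddle connections of length at most $L$ that avoid an invariant slit on a hyperelliptic translation surface has order $L(\log L)^{d-2}$. The upper bound holds for every surface and the lower bound for almost every surface. We give a short elementary proof of both bounds, with constants depending only on the stratum. The lower bound is proved under an explicit Diophantine condition on the periods.

## 1. Introduction

Let $\mathcal H$ be one of the hyperelliptic components $\mathcal H^{hyp}(2g-2)$ and $\mathcal H^{hyp}(g-1,g-1)$. Its complex dimension $d$ is $2g$ or $2g+1$, respectively. Genus one is allowed, with marked points counted as zeros. For $X\in\mathcal H$, let $\tau$ be the hyperelliptic involution and $\Sigma$ the set of zeros. For a saddle connection $\beta$, let $N(X,\beta,L)$ be the number of saddle connections of length at most $L$ whose interiors miss $\beta\cup\tau\beta$.

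Identify $H_1(X,\Sigma;\mathbb Z)$ with $\mathbb Z^d$, and give it the sup norm. Call $X$ *Diophantine* if there is $\kappa>0$ such that
$$|\operatorname{hol}(m)\times\operatorname{hol}(m')|\ge\kappa\,(\|m\|\,\|m'\|)^{-2d-2}\tag{D}$$
for all linearly independent $m,m'\in H_1(X,\Sigma;\mathbb Z)$. Here $\operatorname{hol}$ is the holonomy vector and $\times$ is the determinant. This property does not depend on the choice of basis.

**Theorem.** *There are $c,c'>0$, depending only on $d$, with the following property. Let $X\in\mathcal H$ have area one, and let $\beta$ be a saddle connection with $\tau\beta=\beta$.*

1. *For all $L\ge L_0(X,\beta)$,*
$$N(X,\beta,L)\le c'\,\frac{L}{|\beta|}\Big(\log\frac L{|\beta|}\Big)^{d-2}.$$
2. *Almost every $X$ is Diophantine. If $X$ is Diophantine, then for all $L\ge L_0(X,\beta)$,*
$$N(X,\beta,L)\ge c\,\frac{L}{|\beta|}\Big(\log\frac L{|\beta|}\Big)^{d-2}.$$

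*If $\tau\beta\ne\beta$, both bounds hold with the exponent $d'-2$, for some $d'=d'(X,\beta)<d$.*

The threshold $L_0$ depends on the surface together with its marked saddle connection. This is unavoidable even in (1), whose right side vanishes at $L=|\beta|$ when $d\ge3$.

**Previous work.** Without a slit, the number of saddle connections grows quadratically, by work of Masur [Ma1, Ma2]. Apart from the explicit condition (D), the theorem above is due to Aulicino, Masur, Pan and Su [AMPS, Theorems 1.1 and 1.2]. Aulicino and Masur [AM] have since treated exact asymptotics for the slit torus. I know of no other proof in general genus.

The proof in [AMPS] builds a hierarchy of auxiliary saddle connections from the Teichmüller flow and Eskin–Masur complexes. For the upper bound, this hierarchy and an induction over strata give a sharp count of the triangles with a given side. For the lower bound, it is combined with Masur–Smillie volume estimates.

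**What is new.** The contribution here is the proof, which uses none of that machinery.

* For the upper bound, a sharp count of triangles is unnecessary. A bound on a harmonic sum suffices, and it follows from counting separatrices and Cramer's rule (Lemma 3). An edge flip argument (Lemma 2) then gives a one-line recursion.
* For the lower bound, one covering argument on the fixed surface (Lemma 6) replaces the analysis of bad times. Genericity enters only through (D).

I keep the idea of counting through nested subsurfaces from [AMPS]. Lemmas 4 and 5 are a version of the cylinder-finding algorithm of Nguyen, Pan and Su [NPS]. The covering argument adapts the isolation method of Kerckhoff, Masur and Smillie [KMS] and of Minsky and Weiss [MW]. Everything needed from these sources is proved below. I do not reprove the further refinements in [AMPS], such as the uniform bound under a separation hypothesis or the sharp upper bound for cylinders.

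## 2. Arcs, discs and triangles

Fix $X$ of area one and a saddle connection $\beta$, invariant or not. Constants implied by $\ll$, $\gg$ and $O(\cdot)$ depend only on $d$, unless a subscript says otherwise. "Large $L$" means $L\ge L_0(X,\beta)$.

We use the following standard facts.

* The involution $\tau$ has derivative $-1$. The quotient $S=X/\tau$ is a sphere, in which $\Sigma$ becomes a single point $z$ [KZ]. The $d+1$ fixed points outside $\Sigma$ become cone points of angle $\pi$, called *poles*. The cone angles at $\Sigma$ add up to $2\pi(d-1)$.
* There are finitely many saddle connections below any given length. Any family of saddle connections with disjoint interiors extends to a triangulation, which has $3(d-1)$ edges [Vo, §2].

Let $\delta$ be the length of a shortest saddle connection. The coordinates on $H_1(X,\Sigma;\mathbb Z)$ are integrals of smooth closed forms that vanish near $\Sigma$. Such forms are bounded, so every saddle connection $\alpha$ satisfies
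$$\|[\alpha]\|\le C_X|\alpha|.\tag{2.1}$$

### Arcs and ranks

An *arc* is the image in $S$ of the interior of a saddle connection $\alpha$. Its length, and its holonomy up to sign, are those of $\alpha$. If $\tau\alpha=\alpha$, the arc runs from $z$ to a pole, and we call it *folded*. Otherwise $\alpha$ and $\tau\alpha$ have disjoint interiors, because they are parallel. The arc and $z$ then form a Jordan curve avoiding the poles, and we call the arc a *loop*. Distinct arcs are either disjoint or cross transversally.

Regard $\beta$ as an arc, and fix a component $D_\beta$ of $S\setminus(\beta\cup\{z\})$. Let $\mathcal A$ consist of $\beta$ and all arcs contained in $D_\beta$. Each loop $\gamma\subset D_\beta$ bounds an open disc $D_\gamma\subset D_\beta$. For such loops, and for $\gamma=\beta$, define the *rank* $r(\gamma)$ to be the number of poles in $D_\gamma$. For a folded arc $\gamma\subset D_\beta$, put $D_\gamma=\emptyset$ and $r(\gamma)=1$.

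By Gauss–Bonnet, $D_\gamma$ has angle $(r(\gamma)-1)\pi$ at $z$. Hence $D_\gamma\neq\emptyset$ exactly when $r(\gamma)\ge2$, and
$$\sigma\subset D_\gamma\ \Longrightarrow\ r(\sigma)<r(\gamma).\tag{2.2}$$

Put $n=r(\beta)$. If $\beta$ is folded, then $D_\beta$ is unique and $n=d$. If $\beta$ is a loop, there are two choices of $D_\beta$. Their ranks are at least $2$ and add up to $d+1$, so the larger rank $d'$ is less than $d$.

Each arc has one or two lifts to $X$, and $\log(L/|\beta|)\sim\log L$. It therefore suffices to bound the number of arcs in $D_\beta$ of length at most $L$ above and below by constant multiples of
$$\frac L{|\beta|}(\log L)^{n-2}.$$

### Triangles

A *triangle* is an open Euclidean triangle embedded in $X\setminus\Sigma$, bounded by three saddle connections, and disjoint from its image under $\tau$. We identify it with its image in $S$. Write $|\Delta|$ for the length of a longest side of $\Delta$.

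The sides of a triangle are three disjoint arcs. The complement of its closure in $S$ consists of one disc behind each side that is a loop. So a triangle $\Delta\subset D_\beta$ has exactly one side $\gamma$ with $\Delta\subset D_\gamma$, namely the side that equals $\beta$ or separates $\Delta$ from $\beta$. We call $\gamma$ the *base*, and $\Delta$ a triangle *on* $\gamma$. If $\sigma$ and $\rho$ are the other sides, then
$$D_\gamma=\Delta\sqcup\sigma\sqcup D_\sigma\sqcup\rho\sqcup D_\rho,\qquad r(\gamma)=r(\sigma)+r(\rho).\tag{2.3}$$

Let $r(\gamma)\ge2$, and let $\widetilde D_\gamma\subset X$ be the preimage of $D_\gamma$. After a rotation and a rescaling of the two axes, a lift of $\gamma$ runs from $A=(0,0)$ to $B=(1,0)$ with $\widetilde D_\gamma$ above it. We call such coordinates *adapted* to $\gamma$. The vertical scale can still be chosen freely.

A triangle $\Delta$ on $\gamma$ has a unique lift $ABP$ with *apex* $P=(x,y)$ and *height* $y>0$. We call $AP$ its *left side*, and put
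$$I(\Delta)=\Big[\frac{x-1}y,\ \frac xy\Big).$$
This interval has length $1/y$. It consists of those $s$ for which the line through $P$ with direction $(s,1)$ meets the segment $(A,B]$.

**Lemma 1.** *(a) Each $s\in\mathbb R$ is interior to $I(\Delta)$ for at most $d$ triangles $\Delta$ on $\gamma$.*

*(b) Each arc is a longest side of at most $2d$ triangles.*

*Proof.* Fix a saddle connection $e$ and a direction $v$. Consider the triangles in $X$ with side $e$ whose opposite vertex is reached from an interior point of $e$ by crossing the triangle in direction $v$. Only $d-1$ rays leave $\Sigma$ in direction $-v$. Each such triangle contains one of these rays up to its first meeting with $e$, and that segment determines the triangle. So there are at most $d-1$ such triangles.

For (a), take $v=(s,1)$. For (b), take the two directions perpendicular to a lift of the arc, since the altitude onto a longest side has its foot inside that side. ∎

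## 3. The upper bound

**Lemma 2.** *Every $\alpha\in\mathcal A$ longer than $R=\max(|\beta|,4/\delta)$ is a longest side of a triangle in $D_\beta$ whose base is not $\alpha$.*

*Proof.* The lifts of $\alpha$ and $\beta$ extend to a $\tau$-invariant triangulation of $X$, because whenever an edge $e$ can be added to an invariant family, so can $\tau e$. Choose such a triangulation of least total length. No face is $\tau$-invariant, since a triangle has no centre of symmetry. So the faces are triangles in our sense.

Suppose that a longest edge $e$ has length $\ell>|\alpha|$. Develop its two faces isometrically, with $e$ running from $(0,0)$ to $(\ell,0)$ and the other vertices at $(x_1,y_1)$ and $(x_2,-y_2)$, where $y_i>0$. Since $e$ is longest, $0<x_i<\ell$. The quadrilateral is therefore strictly convex.

Its area is at most $1$, so $y_1+y_2\le2/\ell<\delta/2$. Its sides have length at least $\delta$, so $\delta/2<x_i<\ell-\delta/2$. The other diagonal thus has length at most
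$$|x_1-x_2|+y_1+y_2<\ell.$$

If $\tau e=e$, the quadrilateral and its other diagonal are invariant. If $\tau e\ne e$, no face contains both of these parallel edges, so they can be flipped independently. In either case, flipping gives a shorter invariant triangulation that still contains the lifts of $\alpha$ and $\beta$. This is a contradiction.

Hence $\alpha$ is a longest edge. Take a face adjacent to $\alpha$ that is not in $D_\alpha$. ∎

**Lemma 3.** *For large $L$ and every $\gamma\in\mathcal A$ of rank at least $2$,*
$$\sum_{\Delta\text{ on }\gamma,\ |\Delta|\le L}\frac1{|\Delta|}\ll\frac{\log L}{|\gamma|}.$$

*Proof.* Use adapted coordinates in which both axes are scaled equally. Put $Q=L^{d+1}$. We first show that *the heights of the triangles in the sum lie in at most $d$ intervals of the form $[t,Qt]$.*

If not, a greedy choice gives $d+1$ triangles whose heights satisfy $y_{i+1}>Qy_i$ for $0\le i<d$. The homology classes of their left sides are $d+1$ vectors in $\mathbb Z^d$, of norm at most $C_XL$ by (2.1). By Cramer's rule, they satisfy a nontrivial integer relation with coefficients $|c_i|\le d!\,(C_XL)^d$. Height is a linear function of the homology class, so $\sum c_iy_i=0$. If $k$ is the largest index with $c_k\ne0$, then $k\ge1$ and
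$$y_k\le d\cdot d!\,(C_XL)^d\,y_{k-1}\le Qy_{k-1}$$
for large $L$. This is a contradiction.

Now let $\Delta$ be a triangle in the sum, with apex $(x,y)$. Put $w=\max(|x|,|x-1|)$, so that
$$\tfrac12\le w\le|\Delta|/|\gamma|\le L/\delta.$$
Let $I'(\Delta)$ be the quarter of $I(\Delta)$ at an end farthest from $0$. On this subinterval, $1/(4y)\le|s|\le w/y$. Hence
$$\frac{|\gamma|}{|\Delta|}\le\frac1w\le4\int_{I'(\Delta)}\frac{ds}{|s|}.\tag{3.1}$$

If $y\in[t,Qt]$, then $I'(\Delta)$ lies in the set $\{1/(4Qt)\le|s|\le L/(\delta t)\}$. This set has measure $2\log(4QL/\delta)\ll\log L$ with respect to $ds/|s|$. All the intervals $I'(\Delta)$ lie in at most $d$ such sets. By Lemma 1(a), almost every point lies in at most $d$ of the intervals. Summing (3.1) proves the lemma. ∎

**Proof of the upper bound.** For each $\alpha\in\mathcal A$ with $R<|\alpha|\le L$, choose a triangle as in Lemma 2, and call $\alpha$ a *child* of its base $\gamma$. Then $r(\gamma)>r(\alpha)$ and $|\gamma|\le|\alpha|$. Each triangle is chosen at most twice, so Lemma 3 gives
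$$\sum_{\alpha\text{ child of }\gamma}\frac1{|\alpha|}\ll\frac{\log L}{|\gamma|}.\tag{3.2}$$

Let $W_k$ be the sum of $1/|\gamma|$ over all $\gamma\in\mathcal A$ with $r(\gamma)\ge k$ and $|\gamma|\le L$. Then $W_{n+1}=0$ and $W_n=1/|\beta|$. Only finitely many arcs have length at most $R$. So for $k<n$, (3.2) gives
$$W_k\le O_{X,\beta}(1)+O(\log L)\,W_{k+1}.$$
Since $W_{k+1}\ge1/|\beta|$, the first term is at most $(\log L)W_{k+1}$ for large $L$. Hence
$$W_k\ll\frac{(\log L)^{n-k}}{|\beta|}.$$

By (3.2), any $\gamma$ has $O(L\log L/|\gamma|)$ children. In rank $2$ we can save the logarithm. By (2.3), the other two sides of a triangle on $\gamma$ are then folded. So $\widetilde D_\gamma$ is a cylinder of circumference $|\gamma|$ with one zero on each boundary circle. The saddle connections inside it have distinct holonomies, lying in an arithmetic progression with difference $\operatorname{hol}(\gamma)$. Thus a rank $2$ arc with $|\gamma|\le L$ has at most $3L/|\gamma|$ children.

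The number of arcs in $\mathcal A$ of length at most $L$ is therefore at most
$$O_{X,\beta}(1)+3L\,W_2+O(L\log L)\,W_3\ll\frac L{|\beta|}(\log L)^{n-2}.\qquad∎$$

## 4. The lower bound

We need many triangles on $\gamma$ with a side of rank exactly $r(\gamma)-1$. In Lemmas 4–6, $\gamma\in\mathcal A$ has rank at least $2$, and the coordinates are adapted to it.

### Finding triangles

**Lemma 4.** *For every $s\in\mathbb R$ there is a triangle $\Delta$ on $\gamma$ with $s\in I(\Delta)$. It can be chosen so that no trajectory from the interior of $AB$ in direction $(s,1)$ leaves $\widetilde D_\gamma$ before reaching the height of $\Delta$.*

*Proof.* For $0<u\le1$, follow the trajectory from $(u,0)$ in direction $(s,1)$. For $u=1$, take the ray from $B$ adjacent to the others. A trajectory can leave $\widetilde D_\gamma$ only at a zero or through the interior of $\tau(AB)$. Finitely many leave at a zero. Let $y$ be the least height at which this happens, with $y=\infty$ if it never does.

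Suppose that some trajectory leaves at a height $h<y$. No zero is met up to that height, so the set of $u$ whose trajectory leaves at height $h$ is open and closed in $(0,1]$. The interior of $\tau(AB)$, an open unit segment, then contains a translate of $(0,1]$. This is impossible.

So the trajectories sweep out a strip of height $y$ in $\widetilde D_\gamma$. It is embedded, because no trajectory returns to $AB$. Since the area is finite, $y<\infty$. Let $P$ be a zero hit at height $y$. Then $ABP$ is embedded and bounded by saddle connections, and $s\in I(ABP)$.

It remains to show that $ABP$ is disjoint from its image under $\tau$. Suppose that $\tau p=q$ for interior points $p,q$, and let $M$ be their midpoint. By continuation from $p$, the involution acts as $v\mapsto2M-v$ on the convex set where both $v$ and $2M-v$ lie in the closed triangle.

* If $M$ has height at least $y/2$, then $2M-P$ lies in the closed triangle and is not a vertex. But it is the zero $\tau P$.
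* If $M$ has height $h<y/2$, the trajectory through $M$ is symmetric about $M$. It therefore reaches $\tau(AB)$ at height $2h<y$.

Both cases are impossible. ∎

Lemma 4 has the following consequence, for any norm on holonomy vectors.

> $(*)$ If an arc $\rho$ crosses a loop $\sigma\in\mathcal A$, then some triangle on $\sigma$ has all sides of norm at most $\|\sigma\|+\|\rho\|$.

Indeed, apply the lemma to $\sigma$ in the direction of $\rho$. A piece of $\rho$ is one of the trajectories, followed until it leaves. So the apex differs from a point of the base by $t\operatorname{hol}(\rho)$ with $|t|\le1$.

**Lemma 5.** *Let $\Delta,\Delta'$ be triangles on $\gamma$ with left sides $\sigma,\sigma'$, and suppose that $\sup I(\Delta)\in I(\Delta')$. Then $r(\sigma)<r(\sigma')$ or $r(\sigma)=r(\gamma)-1$.*

*Proof.* Put $s=\sup I(\Delta)$, so that $\sigma$ has direction $(s,1)$. Since $s\in I(\Delta')$, every line in this direction through $\Delta'$ meets the interior of the base. As $\sigma$ does not cross $\gamma$, it misses $\Delta'$ in $S$. In particular it does not cross $\sigma'$. Since $s<\sup I(\Delta')$, the arc $\sigma$ leaves $A$ counterclockwise from $\sigma'$, at an angle in $(0,\pi)$.

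If $\sigma'$ is a loop, then $D_{\sigma'}$ fills an angle of at least $\pi$ on that side of $\sigma'$. Hence $\sigma\subset D_{\sigma'}$, and $r(\sigma)<r(\sigma')$ by (2.2).

If $\sigma'$ is folded, write $\Delta'=ABP'$. Across $AP'$ lies $\tau(ABP')$, with vertices $A$, $P'$ and $P'-B$. Its corner at $A$ spans exactly the directions $(t,1)$ with $t$ in the closure of $I(\Delta')$. Since $\sigma$ cannot enter this triangle, it runs along the side $\tau(BP')$. Thus $\sigma$ and $\sigma'$ are the two sides of $\Delta'$ other than the base, and (2.3) gives $r(\sigma)=r(\gamma)-1$. ∎

### Finding linearly many triangles

Put $K=72d^2$ and $a=(3K^2)^d$.

**Lemma 6.** *Choose the vertical scale so that $D_\gamma$ has area $a$. Let $T\ge d$, and suppose that no loop in $D_\gamma$ has holonomy $(x,y)$ with*
$$|x|\le3K^d\quad\text{and}\quad|y|\le K^d/T.\tag{4.1}$$
*Then at least $T/(2d)$ triangles on $\gamma$ have a left side of rank $r(\gamma)-1$ and an apex $(x,y)$ with $1\le x\le6aT$.*

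*Proof.* For a *time* $s\in[T,2T]$, define the norm
$$\|(x,y)\|_s=\max(|x-sy|,|y|).$$
Call an arc $\sigma$ of rank at least $2$ *$j$-isolated at time $s$* if $\|\sigma\|_s\le K^j$ and no triangle on $\sigma$ has all sides of norm at most $K^{j+1}$. Call $s$ *good* if $\gamma$ is $0$-isolated at time $s$.

*Step 1. If $s$ is not good, some loop in $D_\gamma$ is $j$-isolated at time $s$, for some $1\le j\le d-2$.*

Start with $\sigma_0=\gamma$. Suppose we have found $\sigma_j$ with
$$\|\sigma_j\|_s\le K^j,\qquad\operatorname{area}(D_{\sigma_j})\ge a/3^j,\qquad r(\sigma_j)\le d-j.$$
Its disc is nonempty, so $r(\sigma_j)\ge2$ and $j\le d-2$.

If $\sigma_j$ is not $j$-isolated, some triangle on it has all sides of norm at most $K^{j+1}$. This triangle has area at most $K^{2j+2}\le a/3^{j+1}$. By (2.3), one of its other two sides bounds a disc of area at least $a/3^{j+1}$. Take that side as $\sigma_{j+1}$. The process must stop, and it does not stop at $j=0$ because $s$ is not good.

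*Step 2. The good times have measure at least $T/2$.*

Fix $j$ with $1\le j\le d-2$. Consider the loops $\sigma\subset D_\gamma$ that are $j$-isolated at some time in $[T,2T]$. For such a loop, with holonomy $(x,y)$, put
$$J_\sigma=\{t\in\mathbb R:\ |x-ty|\le K^{j+1}/4\}.$$
We have $|y|>K^d/T$. Otherwise $|x|\le K^j+2T|y|\le3K^d$, and (4.1) would hold. So $J_\sigma$ is an interval of length less than $T$. The times at which $\sigma$ is $j$-isolated lie in a subinterval of length $(4/K)|J_\sigma|$. In particular, $J_\sigma$ meets $[T,2T]$ and lies in $[0,3T]$.

We claim that two such loops $\sigma,\sigma'$ cannot cross if $J_\sigma$ and $J_{\sigma'}$ share a point $t$. Order them so that their holonomies satisfy $|y'|\le|y|$, and let $\sigma$ be $j$-isolated at time $s$. Then $|y'|\le K^j$, and
$$\begin{aligned}|x'-sy'|&\le|x'-ty'|+|s-t|\,|y|\\&\le|x'-ty'|+|x-ty|+|x-sy|\le K^{j+1}/2+K^j.\end{aligned}$$
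Thus $\|\sigma\|_s+\|\sigma'\|_s\le K^{j+1}$. By $(*)$, a crossing would contradict the isolation of $\sigma$. This proves the claim.

A family of disjoint arcs has at most $3d$ members. So each point lies in at most $3d$ of the intervals $J_\sigma$, and $\sum|J_\sigma|\le9dT$. Summing over $j$ and using Step 1, the times that are not good have measure at most
$$d\cdot\frac4K\cdot9dT=\frac T2.$$

*Step 3. Every good time is close to a triangle of the required kind.*

Let $s_0=s$ be good. For $i=1,\dots,d$, use Lemma 4 to choose a triangle $\Delta_i$ on $\gamma$ with $s_{i-1}\in I(\Delta_i)$, and put $s_i=\sup I(\Delta_i)$.

We show by induction that $\Delta_i$ has height greater than $1$ and that $s<s_i\le s+i$. If the height were at most $1$, all sides of $\Delta_i$ would have norm at most $1$ at time $s_{i-1}$. They would then have norm at most $1+d\le K$ at time $s$, contrary to goodness. So $|I(\Delta_i)|<1$, which gives $s_{i-1}<s_i<s_{i-1}+1$.

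By Lemma 5, the ranks of the left sides increase strictly until one equals $r(\gamma)-1$. This happens for some $i<d$. The apex $(x,y)$ of that triangle satisfies $T\le x/y=s_i\le3T$. Also $1<y\le2a$, since the triangle has area $y/2\le a$. Hence $1\le x\le6aT$.

Finally, $s\in[x/y-d,\ x/y]$. So each triangle accounts for a set of good times of measure at most $d$, and Step 2 completes the proof. ∎

### The Diophantine condition

**Lemma 7.** *Almost every $X$ is Diophantine.*

*Proof.* The property is invariant under scaling. So it suffices to work with Lebesgue measure in a bounded chart of period coordinates $(\xi,\eta)\in\mathbb R^d\times\mathbb R^d$. For independent $m,m'$, the cross product in (D) is the nonzero integer bilinear form
$$F=\sum_{i,j}(m_im'_j-m_jm'_i)\,\xi_i\eta_j.$$

For some $i$, the coefficient of $\xi_i$ is a nonzero integer linear form in $\eta$. Its absolute value is below $\sqrt\varepsilon$ on a set of measure $O(\sqrt\varepsilon)$. Outside that set, the inequality $|F|<\varepsilon$ confines $\xi_i$ to an interval of length at most $2\sqrt\varepsilon$. Hence $\{|F|<\varepsilon\}$ has measure $O(\sqrt\varepsilon)$, with a constant depending only on the chart.

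Take $\varepsilon=(\|m\|\|m'\|)^{-2d-2}$. The series $\sum_{m\ne0}\|m\|^{-d-1}$ converges. By Borel–Cantelli, almost every $X$ satisfies $|F|\ge\varepsilon$ for all but finitely many pairs $(m,m')$. Almost everywhere none of the forms $F$ vanishes, so the remaining pairs are absorbed into $\kappa$. ∎

**Proof of the lower bound.** Let $X$ be Diophantine, let $L$ be large, and put $\theta=1/(4d+6)$. Take any $\gamma\in\mathcal A$ with $r(\gamma)\ge2$ and $|\gamma|\le L^\theta$. We check that Lemma 6 applies with
$$T=\frac L{7a|\gamma|}\gg L^{1-\theta}.$$

Suppose that a loop $\sigma\subset D_\gamma$ satisfies (4.1). In the original metric, its component along $\gamma$ has length at most $3K^d|\gamma|$. Since $D_\gamma$ originally has area at most $1$, we also have
$$|\operatorname{hol}(\sigma)\times\operatorname{hol}(\gamma)|\le K^d/T\ll L^{\theta-1}.\tag{4.2}$$
In particular, $|\sigma|=O_X(L^\theta)$.

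The lifts of $\sigma$ and $\gamma$ have independent homology classes. To see this, note that $D_\gamma$ contains a pole outside $D_\sigma$, by (2.2). Join it to a pole in $D_\sigma$ by a simple path in $D_\gamma$ that crosses $\sigma$ once and avoids the other poles. The preimage of this path is a closed curve in $X\setminus\Sigma$. It crosses each lift of $\sigma$ once and misses the lifts of $\gamma$. Since $[\gamma]$ has nonzero holonomy, independence follows.

By (D) and (2.1), the left side of (4.2) is therefore
$$\gg_X L^{-(4d+4)\theta}=L^{2\theta-1}.$$
This contradicts (4.2) once $L$ exceeds a threshold independent of $\gamma$.

So Lemma 6 gives $\gg L/|\gamma|$ triangles on $\gamma$ whose left sides have rank $r(\gamma)-1$. In each of them the left side is the longest side, because $x\ge1$. Its component along $\gamma$ is at most $6aT|\gamma|=6L/7$. Its perpendicular component is at most $2/\delta$, because the triangle has area at most $1$. So it has length at most $L$.

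Let $N_k(L)$ be the number of arcs in $\mathcal A$ of rank $k$ and length at most $L$. A triangle has only one base, and by Lemma 1(b) an arc is a longest side of at most $2d$ triangles. Hence, for $1\le k<n$,
$$N_k(L)\gg L\sum_{r(\gamma)=k+1,\ |\gamma|\le L^\theta}\frac1{|\gamma|}\ \ge\ L\int_0^{L^\theta}\frac{N_{k+1}(t)}{t^2}\,dt.$$
For $k=n-1$, the sum equals $1/|\beta|$. Downward induction on $k$, using the integral, gives
$$N_k(L)\gg\frac L{|\beta|}(\log L)^{n-1-k}$$
for large $L$. The case $k=1$ is the required lower bound. Together with Lemma 7, this completes the proof of the theorem. ∎
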